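\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lk}{\mathrm{Lk}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Polytopes from their Medial Layer Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Every regular $4$-polytope of type $\{3,q,3\}$, finite or infinite, and every
finite chiral one, is determined up to duality by its medial layer graph.
Unless the graph is a tree, the automorphisms and dualities of the polytope
have index $1$ or $4$ in the group of the graph, and we say exactly when the
index is $4$. In particular, a conjecture of Monson, Pisanski, Schulte and
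Weiss fails for every exponent $e\geq 4$. For infinite chiral polytopes we show
that both reconstruction and the index bound are false, although a
vertex-transitive graph still forces self-duality.
\end{abstract}

\section{Introduction}

The medial layer graph of a $4$-polytope forgets both the vertices and the
facets, so it could well be more symmetric than the polytope. In \cite{mpsw},
Monson, Pisanski, Schulte and Weiss ruled out one kind of extra symmetry for
finite regular and chiral polytopes of type $\{3,q,3\}$: the two layers can be
exchanged only if the polytope is self-dual. They also found that the
\textit{Gray graph} has four times as many automorphisms as its polytope. Here
we explain this factor and determine the full group of the graph. We also
recover the polytope from the graph, and settle how far finiteness is needed.

Our graphs are simple, connected and trivalent, but \textit{may be infinite}.
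A \textit{$t$-arc} $[v_0,\ldots,v_t]$ is a walk of length $t$ without
backtracking. A graph is \textit{$t$-transitive} when its group has one orbit
on $t$-arcs and more than one on $(t+1)$-arcs. It is \textit{semisymmetric}
when it is edge-transitive without being vertex-transitive. There are then two
types of vertices, and the graph is \textit{ss of type $(t_1,t_2)$} if $t_j$ is
the greatest length for which the arcs starting at vertices of type $j$ form
one orbit.

For abstract polytopes we follow \cite{arp,schwei}. \textit{Throughout, $\CP$
is a regular or chiral $4$-polytope of type $\{3,q,3\}$, with
$2\leq q\leq\infty$}, and $D(\CP)$ is its group of automorphisms and dualities.
Groups act on the right. Fix a base flag with proper faces $F_0,\ldots,F_3$. In
the regular case $\Aut(\CP)$ has the usual generating reflections
$\rho_0,\ldots,\rho_3$, and we put $\sigma_j=\rho_{j-1}\rho_j$. In the chiral
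case it is generated by rotations $\sigma_1,\sigma_2,\sigma_3$ alone. Either
way the $\sigma_j$ have orders $3,q,3$ and
\begin{equation}\label{rels}
(\sigma_1\sigma_2)^2=(\sigma_2\sigma_3)^2=(\sigma_1\sigma_2\sigma_3)^2=\epsilon .
\end{equation}
Conversely, by \cite[Thm.~1]{schwei}, a group with such generators is the
rotation group of a chiral or directly regular polytope, provided that
\begin{equation}\label{inter}
\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=
\langle\sigma_2\rangle\cap\langle\sigma_3\rangle=\{\epsilon\},\qquad
\langle\sigma_1,\sigma_2\rangle\cap\langle\sigma_2,\sigma_3\rangle=
\langle\sigma_2\rangle .
\end{equation}

\begin{definition}
The {\em medial layer graph} $\CG=\CG(\CP)$ is the incidence graph of the
$1$-faces and $2$-faces of $\CP$. We call these its {\em points} (type $1$) and
{\em lines} (type $2$), respectively.
\end{definition}

Since $F_2/F_{-1}$ and $F_4/F_1$ are triangles, the flags of $\CP$ correspond
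bijectively to the paths of length $3$ in $\CG$. Thus $D(\CP)$ is a subgroup of
$\Aut(\CG)$. The main result of \cite{mpsw}, which builds on \cite{mowe}, is as
follows.

\begin{theorem}[{\cite[Thms.~2 and 3]{mpsw}}]\label{old}
If $\CP$ is finite and $\CG$ is vertex-transitive, then $\CP$ is self-dual, and
$\CG$ is $3$-transitive or $2$-transitive according as $\CP$ is regular or
chiral.
\end{theorem}

This leaves $\Aut(\CG)$ undetermined whenever $\CP$ is not self-dual. The
edge-transitive groups of trivalent graphs with \textit{finite} stabilizers were
classified by Djokovi\'c and Miller \cite{djm} and by Goldschmidt \cite{gold}.
More recently, Conder and Poto\v{c}nik \cite{conpot} found all inclusions among
the $22$ resulting amalgams, by computer. For finite $\CP$, their work offers
another route to the possible values of $|\Aut(\CG):D(\CP)|$. Further results
on the self-dual case are in \cite{const}.

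For infinite graphs the stabilizers themselves are the difficulty.
\'Arnad\'ottir, Lederle and M\"oller \cite{alm} showed that they are finite for
every vertex- and edge-transitive trivalent graph other than the tree. The
semisymmetric analogue is false, even for medial layer graphs
(see \S\ref{infinite}). We therefore argue directly, without any classification
of amalgams. The extra symmetry will be governed by the three conjugate
rotations
$$a:=\sigma_1,\qquad b:=\sigma_3\sigma_1\sigma_3^{-1},\qquad
c:=\sigma_3^{-1}\sigma_1\sigma_3 .$$

\begin{definition}
Let $E=\langle a,b,c\rangle$ if $\CP$ is chiral, and
$E=\langle a,b,c,\rho_0\rangle$ if $\CP$ is regular. We call $\CP$
{\em exceptional} if $\sigma_3\notin E$ and $E$ has an automorphism which
inverts $b$ and $c$ and fixes $a$ (and also $\rho_0$, in the regular case).
\end{definition}

The next section contains the general theory. In Section~3 we apply it to the
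examples of \cite{mpsw} and show that it is sharp.

\section{Automorphisms of medial layer graphs}

We must set aside the universal polytope $\CU=\{3,\infty,3\}$. As we shall see
in a moment, it is the only one of our polytopes whose graph is a tree.

\begin{theorem}\label{main}
Let $\CP\neq\CU$ have medial layer graph $\CG$. Suppose that $\CP$ is regular
(finite or infinite), or that $\CP$ is chiral and the vertex stabilizers in
$\Aut(\CG)$ are finite (as when $\CP$ is finite).

{\rm (a)} If neither $\CP$ nor its dual is exceptional, then
$\Aut(\CG)=D(\CP)$.

{\rm (b)} If $\CP$ is exceptional, then $\CP$ is not self-dual, $\Aut(\CP)$ has
index $4$ in $\Aut(\CG)$, and $\CG$ is ss of type $(4,3)$.

{\rm (c)} Any regular or chiral polytope of type $\{3,q',3\}$ whose medial
layer graph is isomorphic to $\CG$ is isomorphic to $\CP$ or to its dual.
\end{theorem}

Theorem~\ref{old} itself needs no finiteness assumption of any kind.

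\begin{theorem}\label{vt}
Let $\CP\neq\CU$ be regular or chiral, finite or infinite. If $\CG$ is
vertex-transitive, then $\CP$ is self-dual and $\Aut(\CG)=D(\CP)$.
\end{theorem}

We prepare for the proofs by passing to the universal cover. The Coxeter group
$W=[3,\infty,3]=\Aut(\CU)$ is the free product of
$\langle\rho_0,\rho_2,\rho_3\rangle$ and $\langle\rho_0,\rho_1,\rho_3\rangle$,
amalgamated over $\langle\rho_0,\rho_3\rangle$. Hence $\CT:=\CG(\CU)$ is the
trivalent tree. Let $\Gamma$ be $W$ if $\CP$ is regular, and the rotation
subgroup $W^+$ if $\CP$ is chiral. Then
$$\Aut(\CP)=\Gamma/N,\qquad \CP=\CU/N,\qquad \CG=\CT/N,$$
where $N$ acts freely on $\CT$. The subgroup $N$ is normal in $W$ just when
$\CP$ is regular, and is trivial just when $\CP=\CU$. \textit{We assume for the
rest of this section that $N$ is non-trivial.}

If $\widehat H$ is the normalizer of $N$ in $\Aut(\CT)$, then
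$\Aut(\CG)=\widehat H/N$. Let $H\supseteq\Gamma$ be the type-preserving
subgroup of $\widehat H$. We write $H[u_0,\ldots,u_k]$ for a pointwise
stabilizer. Some arc of $\CT$ joins two distinct points in the same $N$-orbit,
and it loses this property when its last vertex is changed. Thus
\begin{equation}\label{cycle}
\begin{array}{l}
\mbox{there are two $H$-inequivalent arcs, running from point to point,}\\
\mbox{which differ only in their last vertex.}
\end{array}
\end{equation}

For $g\in H_v$, let $s_v(g)\in\mathbb{Z}_2$ be the parity of the permutation
induced on the neighbours of $v$. We shall often use the fact that a
homomorphism to $\mathbb{Z}_2$ is determined by its kernel.

Regard the six vertices at distance $2$ from $v$ as the vertices of an
octahedron, whose three axes are the neighbours of $v$. The involution
$\rho_0\rho_3$ fixes the edge $\{F_1,F_2\}$ of $\CT$ and swaps the two other
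neighbours at each end. On either octahedron it reverses one axis and exchanges
the other two, so it is a half-turn. Hence every $W_v^+$ induces a dihedral
group of six \textit{rotations}. This is a maximal subgroup of the rotation
group, and its normalizer in the full octahedral group has order $12$. So the
group induced by $H_v$ is of one of three kinds. We call $v$
\begin{itemize}
\item \textit{rigid}, if this group has order $6$ or $12$, in which case it has
just one subgroup of order $3$;
\item \textit{rotary}, if it is the rotation group, of order $24$;
\item \textit{full}, if it is the whole octahedral group, of order $48$.
\end{itemize}
The kind depends only on the type of $v$. If $v$ is rotary and $[u_0,u_1,v,w]$
is an arc, then
\begin{equation}\label{square}
g\in H[u_0,u_1,v],\ \ s_v(g)=1\quad\Longrightarrow\quad
g^2\in H_w,\ \ s_w(g^2)=1,
\end{equation}
because $g$ must act as a quarter-turn.

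Let $R_v$ be the subgroup of order $3$ in $W_v$, and let $\Pi_v$ be the
partition of the six vertices of the octahedron into two $R_v$-orbits. We note
that
\begin{equation}\label{recog}
\gamma\in\Aut(\CT),\ \ \Pi_v\gamma=\Pi_{v\gamma}\ \mbox{ for all } v
\quad\Longrightarrow\quad\gamma\in D(\CU).
\end{equation}
Indeed, $D(\CU)$ preserves these partitions and is transitive on $3$-arcs, so
we may suppose that $\gamma$ fixes an arc $[u_0,\ldots,u_3]$. Exactly one of the
two possible next vertices lies with $u_0$ in $\Pi_{u_2}$. Hence $\gamma$ fixes
both, and by induction in both directions $\gamma=\epsilon$.

\begin{lemma}\label{rigid}
The points are rigid, or the lines are rigid.
\end{lemma}

\textbf{Proof}.
Suppose not. The rotations of the octahedron are transitive on its directed
edges, so $H$ is transitive on the $4$-arcs of each type. By (\ref{cycle}) there
is a least $n\geq5$ such that $H$ is intransitive on the $n$-arcs of some type.
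Let $[u_0,\ldots,u_n]$ be any arc of that type. Transitivity on shorter arcs
shows that $H[u_0,\ldots,u_{n-1}]$ fixes $u_n$ and that $H[u_1,\ldots,u_n]$
fixes $u_0$. Therefore
\begin{equation}\label{ends}
s_{u_1}=s_{u_{n-1}}\quad\mbox{on } H[u_1,\ldots,u_{n-1}].
\end{equation}
Moreover, some $g\in H[u_2,\ldots,u_n]$ moves $u_1$. If $u_2$ were rotary, then
by (\ref{square}) $g^2$ would fix $u_1$ and move $u_0$. So $u_2$ is full.

Given an arc $[x_0,\ldots,x_k]$ with $k\geq2$, let $x_0'$ be the third
neighbour of $x_1$. Then $\chi:=s_{x_0}+s_{x_0'}$ is a homomorphism on
$H[x_0,x_1,x_2]$. Call the arc \textit{tight} if $x_1$ is full and $\chi$
vanishes on $H[x_0,\ldots,x_k]$. In (\ref{ends}) we may replace $u_1$ by the
third neighbour of $u_2$ without changing the stabilizer. Hence
$[u_1,\ldots,u_{n-1}]$ is tight.

Take a shortest tight arc $[x_0,\ldots,x_k]$, so that $k\leq n-2$. Since $x_1$
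is full, some element acts on its octahedron by reversing only the axis $x_0$.
Thus $k\geq4$. By minimality $\chi$ is non-zero on $H[x_0,\ldots,x_{k-1}]$, so
\begin{equation}\label{chi}
\chi=s_{x_{k-1}}\quad\mbox{on } H[x_0,\ldots,x_{k-1}].
\end{equation}
Choose $g\in H[x_0,\ldots,x_{k-2}]$ moving $x_{k-1}$. If $x_{k-2}$ is rotary,
then $s_{x_{k-1}}(g^2)=1$ by (\ref{square}), whereas $\chi(g^2)=2\chi(g)=0$.
This contradicts (\ref{chi}), so $x_{k-2}$ is full. But conjugation by $g$ shows
that (\ref{chi}) also holds with $x_{k-1}g$ in place of $x_{k-1}$. Hence the
reversed arc $[x_{k-1},\ldots,x_0]$ is tight, contrary to minimality.
\hfill$\Box$
\medskip

\textbf{Proof of Theorem~\ref{vt}}.
Suppose that points and lines are both rigid. Then for $\gamma\in\Aut(\CT)$,
\begin{equation}\label{both}
\gamma^{-1}W^+\gamma\subseteq H\quad\Longrightarrow\quad\gamma\in D(\CU).
\end{equation}
For $\gamma^{-1}R_v\gamma$ and $R_{v\gamma}$ must induce the same group on the
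octahedron at $v\gamma$, and (\ref{recog}) applies. In particular
$\widehat H\subseteq D(\CU)$, so that $\Aut(\CG)=D(\CP)$.

If $\CG$ is vertex-transitive, then $\widehat H$ exchanges the types, and both
are rigid by Lemma~\ref{rigid}. An automorphism of $\CG$ exchanging the types
is therefore a duality of $\CP$.
\hfill$\Box$
\medskip

To treat the remaining case we need another description of $\CT$. Define
$a,b,c$ in $W$ as before. Then $\rho_0$ inverts all three, while $\rho_2$ and
$\rho_3$ permute them as the transpositions $(a\,b)$ and $(b\,c)$. Write
$o=F_1$ for the base point. The group $F=\langle a,b,c\rangle$ is the kernel of
the retraction $W\to W_o$ given by $\rho_1\mapsto\rho_0$. So $F$ is sharply
transitive on points, and it contains $R_L$ for every line $L$. It has three
orbits on lines, which we call \textit{colours}, and each point is on one line
of each colour. Thus $F=\langle a\rangle*\langle b\rangle*\langle c\rangle$,
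with Bass--Serre tree $\CT$.

The group $B$ of all $48$ automorphisms of $F$ which permute and invert $a,b,c$
now acts on $\CT$. It fixes $o$, induces the whole octahedral group there, and
contains $W_o$. Its rotation subgroup is $B^+=\langle W_o^+,\tau\rangle$, where
$$\tau:(a,b,c)\mapsto(a,b^{-1},c^{-1}).$$

Suppose that the lines are rigid. Then $H$ preserves the partitions $\Pi_L$,
whose parts are colour classes. So an element of $H$ permutes the colours in
the same way at any two collinear points, and hence everywhere. Let
$K\supseteq F$ be the kernel of this action on colours; the subgroup $W_o^+$
induces all six permutations. For a point $p$ and colour $i$, let
$s_p^i:K_p\to\mathbb{Z}_2$ be the restriction of $s_L$, where $L$ is the line
of colour $i$ through $p$. Write $K[L]$ for the subgroup of $K$ fixing all
three points of a line $L$.

\begin{lemma}\label{flat}
Let $\CP$ be as in Theorem~\ref{main}. Suppose that the lines are rigid and the
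points are not. Then $s_p^i=s_{p'}^i$ on $K[L]$, for every colour $i$ and all
points $p,p'$ of any line $L$.
\end{lemma}

\textbf{Proof}.
Suppose not. By the symmetry coming from $W^+$, the equation then fails
whenever $p\neq p'$ and $i$ is not the colour of $L$.

A \textit{gallery} $[p_0,\ldots,p_m]$ is the list of points on an arc of length
$2m$ starting at a point. Its \textit{pattern} is the word $i_1\cdots i_m$ of
colours of its lines. Call a pattern \textit{good} if $K$ is transitive on its
galleries, and \textit{bad} otherwise. Since $K_p$ induces at least the three
half-turns about the axes, patterns of length at most $2$ are good.

If $\CP$ is regular we \textit{allow} all patterns. If $\CP$ is chiral we allow
only those in which any three consecutive colours are distinct. In both cases
the allowed patterns are closed under reversal and taking subwords. Some allowed
pattern is bad, by (\ref{cycle}) in the first case and by the finiteness of
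$K_p$ in the second. Let $i_1\cdots i_m$ be a shortest one, so that $m\geq3$.
As in (\ref{ends}), any gallery with this pattern satisfies
\begin{equation}\label{gends}
s_{p_1}^{i_1}=s_{p_{m-1}}^{i_m}\quad\mbox{on } K[p_1,\ldots,p_{m-1}].
\end{equation}

We first shorten this relation. Call an allowed pattern $j_0j_1\cdots j_k$,
with $k\geq1$, \textit{tight} if
$\chi:=s_{r_0}^{j_0}+s_{r_0'}^{j_0}$ vanishes on $K[r_0,\ldots,r_k]$ for every
gallery $[r_0,\ldots,r_k]$ of pattern $j_1\cdots j_k$. Here $r_0'$ is the third
point of the line $r_0r_1$. Replacing $p_1$ in (\ref{gends}) by the third point
of $p_1p_2$ shows that $i_1\cdots i_{m-1}$ is tight.

Take a shortest tight pattern $j_0\cdots j_k$. Our supposition says that
$k\geq2$. Since $j_1\cdots j_{k-1}$ is good, minimality gives
$\chi=s_{r_{k-1}}^{j_k}$ on $K[r_0,\ldots,r_{k-1}]$ for every gallery of that
pattern. If $k\geq3$, replace $r_{k-1}$ by the third point of $r_{k-2}r_{k-1}$.
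Neither $\chi$ nor the stabilizer changes, so $j_k\cdots j_1$ is a shorter tight
pattern. Hence $k=2$. That is, for any labelling $p,p',p''$ of the points of a
line $L$ of colour $j_1$,
\begin{equation}\label{three}
s_p^{j_0}+s_{p'}^{j_0}=s_{p''}^{j_2}\quad\mbox{on } K[L].
\end{equation}
Add the three cyclic versions of this equation and permute colours. For every
line and every colour $i$ we obtain
\begin{equation}\label{zero}
s_p^i+s_{p'}^i+s_{p''}^i=0\quad\mbox{on } K[L].
\end{equation}

It follows that the points are full. Otherwise take $g\in H_p$ acting as a
quarter-turn about the axis $L$. It fixes $p'$ and $p''$ and exchanges the two
other colours, so it is a quarter-turn at all three points. Then $g^2\in K[L]$
violates (\ref{zero}). Consequently,
\begin{equation}\label{indep}
s_p^i\neq s_p^j\ \mbox{ on } K[L],\quad
\mbox{where $i,j$ are the two colours other than that of $L$.}
\end{equation}
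But (\ref{three}) and (\ref{zero}) give $s_{p''}^{j_0}=s_{p''}^{j_2}$ on
$K[L]$, so $j_0=j_2$. This pattern is not allowed when $\CP$ is chiral, and that
case is finished.

Now let $\CP$ be regular. Each $K_p$ then contains an involution $\rho$,
conjugate to $\rho_0$, with $s_p^i(\rho)=1$ for all three colours. Let
$L=\{p,p',p''\}$ have colour $j$, and let $i\neq j$. If $g\in K_p$ and
$s_p^j(g)=1$, then $g=h\rho$ with $h\in K[L]$, and $g^2=h\cdot\rho h\rho$. By
(\ref{zero}),
\begin{equation}\label{square2}
s_{p'}^i(g^2)=s_{p'}^i(h)+s_{p''}^i(h)=s_p^i(h)=1+s_p^i(g).
\end{equation}

Call a gallery $[r_0,\ldots,r_k]$, with $k\geq1$, \textit{pinched} if
$\psi:=s_{r_0}^i+s_{r_0}^j$ vanishes on $K[r_0,\ldots,r_k]$, where $i,j$ are
the colours other than that of $r_0r_1$. We claim the following.
\begin{quote}
$(*)$ Let $[r_0,\ldots,r_{l+1}]$ be a gallery with last colour $j$, where
$1\leq l\leq m-2$, and let $i\neq j$. If $s_{r_{l+1}}^i(g^2)=0$ for all
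$g\in K[r_0,\ldots,r_l]$, then $[r_l,\ldots,r_0]$ is pinched.
\end{quote}
Indeed, the pattern is good, so $s_{r_l}^j$ is non-zero on $K[r_0,\ldots,r_l]$.
By (\ref{square2}), $s_{r_l}^j(g)=1$ implies $s_{r_l}^i(g)=1$ on this group, so
the two homomorphisms are equal. In particular $i$ is not the colour of
$r_{l-1}r_l$, for which the homomorphism is zero. This proves $(*)$.

Since $i_1\cdots i_m$ is a shortest bad pattern, $s_{p_{m-1}}^{i_m}$ vanishes on
$K[p_0,\ldots,p_{m-1}]$. So $(*)$ yields a pinched gallery of length $m-2$. Take
a shortest pinched gallery $[r_0,\ldots,r_k]$, with last colour $e$. Then
$k\geq2$ by (\ref{indep}), and minimality gives
$$\psi=s_{r_{k-1}}^{e}\quad\mbox{on } K[r_0,\ldots,r_{k-1}].$$
Now $\psi$ vanishes on all squares in $K_{r_0}$. If $k\geq3$, then $(*)$ with
$l=k-2$ yields a shorter pinched gallery. If $k=2$, conjugate by an element of
$K_{r_0}$ taking $r_1$ to the third point $r_1'$ of $L=r_0r_1$. We get
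$s_{r_1}^e=\psi=s_{r_1'}^e$ on $K[L]$, contrary to our supposition.
\hfill$\Box$
\medskip

\textbf{Proof of Theorem~\ref{main}}.
We first check that \textit{$\CP$ is exceptional if and only if $\tau\in H$}.
Let $\widetilde E$ be $F$ in the chiral case and $F\langle\rho_0\rangle$ in the
regular case. Then $\Gamma/\widetilde E\cong\mathbb{S}_3$, and $E$ is the image
of $\widetilde E$ in $\Gamma/N$. Every non-trivial normal subgroup of
$\mathbb{S}_3$ contains the elements of order $3$, so $\sigma_3\notin E$ just
when $N\subseteq\widetilde E$. When this holds, the required automorphism of $E$
exists just when $\tau$ normalizes $N$. Finally, if $\tau$ normalizes $N$, then
the image of $N$ in $\Gamma/F\cong\Gamma_o$ is normalized by $B^+$. It therefore
has no element of order $3$, so that $N\subseteq\widetilde E$ automatically.

If both types are rigid, it follows that neither $\CP$ nor its dual is
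exceptional, and we have seen that $\Aut(\CG)=D(\CP)$. Otherwise, by
Lemma~\ref{rigid} and duality, we may suppose that the lines are rigid and the
points are not. Then $\widehat H=H$, and Lemma~\ref{flat} applies.

Let $g\in H_o$ act trivially on the octahedron at $o$. Then $g\in K$, and all
$s_o^i(g)$ vanish. By Lemma~\ref{flat} the same holds at each point collinear
with $o$, and by induction $g=\epsilon$. Thus $H_o$ has order $24$ or $48$.
Moreover, the maps $s_p^i$ embed $K[L]$ in $\mathbb{Z}_2\times\mathbb{Z}_2$,
independently of $p\in L$. So $R_L$ centralizes $K[L]$. Any element of order $3$
in $H_L$ preserves the colours and permutes the points of $L$ evenly, so it lies
in $K[L]\times R_L$. Therefore
\begin{equation}\label{unique}
\mbox{$R_L$ is the only subgroup of order $3$ in $H_L$.}
\end{equation}

It follows that $H_o$ permutes $\langle a\rangle,\langle b\rangle,\langle
c\rangle$ by conjugation. Hence $H=F\rtimes H_o$, with $H_o=B^+$ or $B$. The
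second case occurs just when $\rho_0$ normalizes $N$, that is, when $\CP$ is
regular. In both cases $\tau\in H$ and $|H:\Gamma|=4$. Also $H$ is transitive on
the $4$-arcs centred at points, but not on those centred at lines, so $\CG$ is
ss of type $(4,3)$. Since the points of an exceptional polytope are never rigid,
this proves (a) and (b).

For (c), let $\CU/N'$ be the other polytope. An isomorphism of the graphs lifts
to some $\gamma\in\Aut(\CT)$ with $\gamma^{-1}N'\gamma=N$. Then
$\Lambda:=\gamma^{-1}W^+\gamma\subseteq H$. It suffices to arrange that
$\gamma\in D(\CU)$, since $\gamma$ then induces an isomorphism or duality of the
quotients. If both types are rigid, use (\ref{both}).

Otherwise suppose again that only the lines are rigid. By (\ref{unique}), the
subgroup of order $3$ in $\Lambda_L$ is $R_L$ for each line $L$, so
$F\subseteq\Lambda$. By Sylow's theorem we may multiply $\gamma$ by an element
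of $H_o$ so that $R_o\subseteq\Lambda$. Conjugating by $F$ gives
$R_p\subseteq\Lambda$ for every point $p$. Hence
$\gamma^{-1}R_v\gamma=R_{v\gamma}$ for all $v$, and (\ref{recog}) completes the
proof.
\hfill$\Box$

\section{Examples and counterexamples}

\subsection{Locally toroidal polytopes and the Eisenstein integers.}

The facets alone often show that a polytope is not exceptional. Recall that the
toroidal map $\{3,6\}_{(s,t)}$ has $3(s^2+st+t^2)$ edges.

\begin{theorem}\label{facets}
Suppose that $\CP$ is exceptional and $q$ is finite. Then $q$ is even. If
$q=6$, the facets of $\CP$ are $\{3,6\}_{(1,1)}$ or $\{3,6\}_{(3,0)}$.
\end{theorem}

\textbf{Proof}.
The image of $\sigma_2$ in $\Aut(\CP)/E\cong\mathbb{S}_3$ is a transposition, so
$q$ is even. Let $q=6$. Since $\sigma_2^2=a^{-1}b$, we have
$(a^{-1}b)^3=\epsilon$, and the automorphism of $E$ then gives
$(ab)^3=\epsilon$. Together with $a^3=b^3=\epsilon$, these relations define the
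Heisenberg group of order $27$. But $\langle a,b\rangle$ is transitive on the
edges of the base facet, which therefore has $9$ or $27$ edges.
\hfill$\Box$
\medskip

Now let $\omega=e^{2\pi i/3}$, and let $m\in\mathbb{Z}[\omega]$ satisfy
$m\bar m=3k$ with $k>1$. For each admissible group $A$ of scalars modulo $m$,
Monson and Weiss \cite[Thm.~6.1]{eis} constructed a finite regular or chiral
polytope $\CQ_m^A$ of type $\{3,6,3\}$. Its facets have $9k$ edges and its
vertex-figures have $3k$ edges. Let $\CG_m^A$ be its medial layer graph. It was
conjectured in \cite[\S3.4]{mpsw} that $\Aut(\CQ_m^A)$ has index $4$ in
$\Aut(\CG_m^A)$ whenever $m=(1-\omega)^e$ with $e\geq2$. The next theorem
disproves this for every $e\geq4$.

\begin{theorem}
The index of $\Aut(\CQ_m^A)$ in $\Aut(\CG_m^A)$ is $4$ if $m\bar m=9$ or $27$,
and is $1$ in all other cases.
\end{theorem}

\textbf{Proof}.
The polytope is not self-dual. By Theorems~\ref{main} and \ref{facets}, the
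index is $1$ unless $9k$ or $3k$ lies in $\{9,27\}$, that is, unless $k=3$ or
$9$. Then $m$ is an associate of $(1-\omega)^2$ or $(1-\omega)^3$, and
$A=\{\pm1\}$. These are the two cases in which the index was found to be $4$ in
\cite[\S3.4]{mpsw}.
\hfill$\Box$
\medskip

\noindent\textbf{Remarks}.
We can also supply the missing entry in \cite[Table~1]{mpsw}. The universal
polytope $\{\{3,6\}_{(3,0)},\{6,3\}_{(4,0)}\}$ has a medial layer graph with
$40320$ vertices, and so a group of order $241920$. Its dual is not exceptional,
by Theorem~\ref{facets}. If the polytope itself were exceptional, then $E$ would
have order $40320$ and a subgroup $\langle a,b\rangle$ of order $27$, which is
impossible. So the graph has exactly $241920$ automorphisms and is ss of type
$(3,3)$.

\subsection{Chiral covers of the Gray graph.}

The Gray graph is the medial layer graph of the regular polytope
$\CP_0=\{\{3,6\}_{(1,1)},\{6,3\}_{(3,0)}\}$, whose group has order $324$
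\cite{mpsw}. The rotation group of a facet has order $18$, so $a$ and $b$
commute. Comparing orders gives $\CP_0=\CU/N_0$ with $N_0=[F,F]$. Thus $\CP_0$
is exceptional, which explains its index $4$. The same index occurs for finite
chiral polytopes.

\begin{theorem}
For each prime $\ell\equiv1\pmod 3$ there is an exceptional chiral polytope of
type $\{3,6\ell,3\}$ whose medial layer graph has $54\,\ell^{20}$ vertices.
\end{theorem}

\textbf{Proof}.
The points of the Gray graph are the vectors $x\in F/N_0=\mathbb{Z}_3^3$, and
its lines are those parallel to the axes. Its cycle space over $\mathbb{Z}_\ell$
is $V=N_0/[N_0,N_0]N_0^\ell$, of dimension $28$. Orient the edges from points to
lines. An element of $V$ is then a triple of functions
$f_j:\mathbb{Z}_3^3\to\mathbb{Z}_\ell$ such that $f_1+f_2+f_3=0$ and $f_j$ sums
to zero on each line in direction $j$.

Let $\zeta\in\mathbb{Z}_\ell$ have multiplicative order $3$. Let $V_0$ be
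spanned by the eight independent cycles
$$f_j(x)=\zeta^{\,e\cdot x+j\,e_1e_2e_3},\qquad e\in\{\pm1\}^3 .$$
Translations multiply these by scalars. A permutation $\pi$ of the directions
has the form $j\mapsto \mathrm{sgn}(\pi)\,j+\mbox{constant}$, modulo $3$. Hence
a signed permutation preserves $V_0$ exactly when its determinant is $1$. The
preimage $N$ of $V_0$ in $N_0$ is therefore normalized by $F\rtimes B^+$, but
not by $\rho_0$. It remains to check (\ref{inter}) and the order of $\sigma_2$
in $W^+/N$.

The points of the base facet of $\CP_0$ satisfy $x_3=0$, and those of the base
vertex-figure satisfy $x_1+x_2+x_3\in\{0,1\}$. We claim that no non-zero element
of $V_0$ is supported on the union of these two subgraphs. Write such an element
as $f_j=\zeta^j\phi_++\zeta^{-j}\phi_-$, according to the sign of $e_1e_2e_3$.
Both $\phi_\pm$ must vanish where $x_1+x_2+x_3=2$ and $x_3\neq0$. On this plane
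$\phi_\pm$ has the form $\lambda_0+\sum_{i=1}^3\lambda_i\zeta^{\pm2x_i}$.
Fixing $x_3$ and varying $x_1$ gives $\lambda_1=\lambda_2=0$, and the two values
of $x_3$ then give $\lambda_0=\lambda_3=0$. This proves the claim.

The two subgraphs meet in the $12$-cycle $F_3/F_0$, which represents
$\sigma_2^6$. By the claim, $\sigma_2$ has order $6\ell$ modulo $N$. Now let
$g\in\langle\sigma_1,\sigma_2\rangle$ and $h\in\langle\sigma_2,\sigma_3\rangle$
agree modulo $N$. Since (\ref{inter}) holds modulo $N_0$, we may multiply both
by a power of $\sigma_2$ and assume that $g,h\in N_0$. Their images in $V$ are
supported on the facet and the vertex-figure, respectively. By the claim these
images are equal, so both are multiples of the $12$-cycle. Thus
$g\in\langle\sigma_2\rangle N$. The other conditions in (\ref{inter}) are
inherited from $\CP_0$.
\hfill$\Box$

\subsection{Infinite chiral polytopes.}\label{infinite}

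Finally we show that the hypothesis on chiral polytopes in Theorem~\ref{main}
cannot be dropped.

\begin{theorem}\label{counter}
For some positive integer $n$ there are infinite chiral polytopes of types
$\{3,6n,3\}$ and $\{3,8n,3\}$ with isomorphic medial layer graphs. The
automorphism group of this graph has infinite vertex stabilizers.
\end{theorem}

\textbf{Proof}.
By Theorem~\ref{main}(c), it is enough to find chiral or regular polytopes of
these types with isomorphic graphs. We shall build them from two different group
actions on one infinite graph $X$.

\smallskip
\textit{The graph $X$.}
The group of the Heawood graph is sharply transitive on $4$-arcs, has vertex
stabilizer $\mathbb{S}_4$, and contains involutions reversing edges. Each
$4$-arc lies on just one hexagon and just one octagon. So there are cycles
$C_1,C_2$, of lengths $l_1=6$ and $l_2=8$, each of which is rotated through one
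step by an automorphism. Let $\Omega$ be the group of all lifts of automorphisms
to the covering tree, and let $J$ be the deck group, which is free of rank $8$.

Choose $g_i\in\Omega$ shifting an infinite arc $[\ldots,v_0,v_1,\ldots]$ over
$C_i$ through one step. Let $w$ be the third neighbour of $v_0$, and let
$\theta_i\in\Omega$ be an involution reversing $[w,v_0,v_1,v_2]$. Then
$\alpha_i:=\theta_ig_i^{-1}$ fixes $v_0$ and permutes its neighbours cyclically,
so it has order $3$. Thus
$M_i=\langle\alpha_i,\theta_i\rangle\cong\mathbb{Z}_3*\mathbb{Z}_2$ is sharply
transitive on the $1$-arcs of the tree, and has index $8$ in $\Omega$.

By residual finiteness, $J\cap M_1\cap M_2$ contains a normal subgroup $J_0$ of
finite index in $\Omega$ whose quotient graph has girth greater than $12$. Put
$n=665\,|J:J_0|$, and let $X$ be the quotient of the tree by the subgroup
$J^n\subseteq J_0$ generated by all $n$th powers. Since non-cyclic free Burnside
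groups of exponent $665$ are infinite \cite{adian}, $X$ is infinite. It is also
bipartite, of girth greater than $12$, and its group is transitive on $4$-arcs.

Every closed walk in $X$ projects to zero in the homology of the Heawood graph
modulo $n$. It follows that $g_i$ has order $q_i=l_in$ on $X$, and rotates a
cycle $\widetilde C_i$ of length $q_i$. Moreover,
\begin{equation}\label{convex}
\mbox{a path of length at most $2$ with both ends on $\widetilde C_i$
lies in $\widetilde C_i$.}
\end{equation}
Otherwise we could close the path along $\widetilde C_i$, and its projection
would pass exactly once over some edge outside $C_i$.

\smallskip
\textit{The two polytopes.}
Fix $i$ and omit it from the notation. Acting on $X$, the elements $\alpha$ and
$\beta:=\theta\alpha^{-1}\theta$ generate a sharply edge-transitive group. Let
$N$ be the normal closure in $F$ of all relators of this pair $(\alpha,\beta)$,
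written in each of $(a,b)$, $(b,c)$ and $(c,a)$. Then $N$ is normal in $W^+$.
For $\sigma_3$ permutes the three pairs, while $\sigma_1\sigma_2$ sends
$(a,b,c)$ to $(b^{-1},a^{-1},c^{-1})$, just as $\theta$ sends $(\alpha,\beta)$
to $(\beta^{-1},\alpha^{-1})$.

Now $F/N$ is the group of a triangle of groups with trivial face group, edge
groups of order $3$, and three links isomorphic to $X$. By the theorem of
Gersten and Stallings (\cite{stall}; see also \cite[II.12.28]{bh}), such a
triangle is developable when the links have girth at least $6$. Thus $F/N$ acts
sharply transitively on the triangles of a CAT(0) simplicial complex $\Delta$,
made of equilateral triangles, in which every vertex link is $X$. The incidence
graph of triangles and edges of $\Delta$ is $\CT/N$. The action extends to
$W^+/N$. Here $\sigma_3$ rotates the base triangle, while $\sigma_1,\sigma_2$
fix one of its vertices $z$ and act on $\Lk(z)$ as $\alpha,g$.

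There is consequently a simplicial map from the tessellation $\{3,q\}$ to
$\Delta$, equivariant for the homomorphism from its rotation group onto
$\langle\sigma_2,\sigma_3\rangle$. It takes the link of the base vertex to
$\widetilde C$. By (\ref{convex}) this map is a local isometry, so it is
injective \cite[II.4.14]{bh}. Hence the stabilizer of $z$ in
$\langle\sigma_2,\sigma_3\rangle$ is $\langle\sigma_2\rangle$. Also $\sigma_3$
moves $z$, and $\sigma_1$ fixes a vertex of $\widetilde C$, on which
$\langle\sigma_2\rangle$ acts freely. So (\ref{inter}) holds, and we have a
polytope of type $\{3,q,3\}$ with medial layer graph $\CT/N$. It remains to show
that the complexes $\Delta,\Delta'$ obtained for $i=1,2$ are isomorphic.

\smallskip
\textit{A connectivity property.}
Let $\kappa$ be a vertex or an edge of $X$. We claim that the vertices at
distance at least $3$ from $\kappa$ span a connected subgraph $Z(\kappa)$. The
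remaining vertices span a tree $Y$ of diameter at most $5$, whose paths are the
unique geodesics between their ends. A shortest cycle of $X$ is isometrically
embedded, so if it meets $Y$ it does so in a path. The rest of that cycle joins
two vertices at distance $3$ within $Z(\kappa)$.

Every $4$-arc lies on a shortest cycle. For $w$ at distance $1$ from $\kappa$,
the $4$-arcs centred at $w$ show that the four vertices two steps beyond $w$ lie
in one component of $Z(\kappa)$. The arc in $Y$ between two such vertices $w,w'$
shows that their components agree. The claim follows.

\smallskip
\textit{The isomorphism.}
Let $\Delta_r$ and $\Sigma_r$ be the subcomplexes spanned by the vertices at
distance at most $r$, and exactly $r$, from a base vertex. We use the projection
lemma for simply connected complexes whose links have girth at least $6$
\cite[\S7]{js}: for each simplex of $\Sigma_r$, with $r\geq1$, the vertices of
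$\Sigma_{r-1}$ joined to it form a non-empty simplex, which spans a simplex with
it. So $\Sigma_r$ has no triangles, and each of its edges has a unique
\textit{apex} in $\Sigma_{r-1}$. The lower neighbours of a vertex
$v\in\Sigma_r$ form a vertex or edge $\kappa_v$ of $\Lk(v)$, and the link of $v$
in $\Delta_r$ is the ball of radius $1$ about $\kappa_v$.

Clearly $\Delta_1\cong\Delta'_1$. Suppose that $\phi:\Delta_r\to\Delta'_r$ is an
isomorphism preserving base vertices. By transitivity on $3$-arcs, for each
$v\in\Sigma_r$ it extends to an isomorphism $\phi_v:\Lk(v)\to\Lk(v\phi)$. An
edge $vw$ of $\Sigma_r$ lies on two triangles outside $\Delta_r$. Put $d(vw)=0$
if $\phi_v$ and $\phi_w$ map these in the same way, and $d(vw)=1$ otherwise. If
$d$ vanishes, the $\phi_v$ combine to extend $\phi$ to an isomorphism
$\Delta_{r+1}\to\Delta'_{r+1}$. Indeed, a new vertex has just one lower
neighbour or two adjacent ones, every new simplex lies in the star of a vertex
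of $\Sigma_r$, and the $\phi_v^{-1}$ provide the inverse.

To make $d$ vanish, fix $u\in\Sigma_{r-1}$, and let $Z=Z(\kappa_u)$ in $\Lk(u)$.
(If $r=1$, take all of $\Lk(u)$.) Each $v\in Z$ has $u$ as its only lower
neighbour, and so lies on just three edges of $\Sigma_r$, all with apex $u$.
Conversely, by the girth condition, each edge of $\Sigma_r$ with apex $u$ has an
end in $Z$.

Since $\Aut(X)$ is transitive on $4$-arcs, a vertex stabilizer induces at least
$24$ symmetries of its octahedron, among them the half-turns about the three
axes. Composing $\phi_v$ with such a half-turn at $u\in\Lk(v)$, for $v\in Z$,
changes $d$ on two chosen edges at $v$ and nowhere else. As $Z$ is connected, we
can change $d$ on any two edges with apex $u$. As $Z$ is infinite, we can make
$d$ vanish on any finite set of them. There are finitely many choices at each
$v$, so by compactness we can make $d$ vanish on all of them. Different vertices
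$u$ involve disjoint sets of choices and of edges. Thus $\phi$ extends, and
$\Delta\cong\Delta'$ by induction.
\hfill$\Box$
\medskip

\noindent\textbf{Sources of the methods}.
Studying the shortest arcs on which transitivity fails is an idea of Tutte
\cite{tutte}. The two classes of sharply arc-transitive subgroups used in
Theorem~\ref{counter} are known from \cite{djm} (see also \cite{conpot}), and
triangles of groups with trivalent links are studied in \cite{cckw}. That
complexes with $4$-arc-transitive trivalent links are flexible, and can be
compared by extending isomorphisms sphere by sphere, is an idea found in the
work of \'Swi\k{a}tkowski \cite{swia}.

\end{document}
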